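# A characterization of bi-embeddability spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets of Turing degrees are bi-embeddability spectra of countable structures. Apart from singletons, they are exactly the Turing upward closures of classes of lightface $\Sigma^1_1$ equivalence relations, and each of these is realized by a graph. The proof rests on a strengthening of the Louveau–Rosendal completeness theorem. We deduce answers to all four open questions of Fokina, Rossegger and San Mauro. We also separate the spectra of isomorphism, elementary bi-embeddability and bi-embeddability.

## 1. Introduction

Structures are countably infinite and have computable languages. A copy of a structure has universe $\omega$ and is identified with its atomic diagram. Graphs are simple and undirected, and a graph embedding is an isomorphism onto an induced subgraph.

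Write $\mathcal A\hookrightarrow\mathcal B$ if $\mathcal A$ embeds in $\mathcal B$, and $\mathcal A\approx\mathcal B$ if each embeds in the other. For an equivalence relation $\sim$ on structures, let
$$\mathrm{Sp}_\sim(\mathcal A)=\{\deg(\mathcal B):\mathcal B\sim\mathcal A\}.$$
We call $\mathrm{Sp}_\approx(\mathcal A)$ the *b.e. spectrum* of $\mathcal A$. A *basis* for $\mathcal A$ is a family of structures bi-embeddable with $\mathcal A$ whose isomorphism spectra are pairwise incomparable under inclusion and have union $\mathrm{Sp}_\approx(\mathcal A)$.

A structure is *trivial* (automorphically trivial) if it has a finite subset such that every permutation fixing that subset pointwise is an automorphism. Knight [Kn] proved that the isomorphism spectrum of a trivial structure is a singleton, and that of a nontrivial structure is upward closed. For trivial structures the b.e. spectrum equals the isomorphism spectrum [FRS, Proposition 2]. Every singleton occurs: use infinitely many unary predicates, each empty or full.

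For $Q\subseteq2^\omega$, let ${\uparrow}Q$ be the set of degrees computing a member of $Q$. When discussing definability, measure or category, we identify a set of degrees with its union. Pointclasses are lightface unless a parameter is displayed.

### Previous results

Fokina, Rossegger and San Mauro [FRS, Theorem 5] showed that every cone, the nonzero degrees, and the hyperimmune degrees are b.e. spectra of graphs. They also described the b.e. spectra of linear orders and of open-ended strongly locally finite graphs. They record Rossegger's observation [R1] that $\{\mathbf d:\mathbf d^{(\alpha)}\ge\mathbf 0^{(\beta)}\}$ is a b.e. spectrum for computable successor ordinals $\alpha,\beta$, and they doubted that this extends to limit ordinals. They asked:

1. Is there a b.e. spectrum that is not an isomorphism spectrum, and vice versa?
2. Is there a structure with a finite basis of size greater than one?
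3. Is there a structure with a countably infinite basis?
4. Can a b.e. spectrum be the union of two incomparable cones?

Such unions were known to occur for elementary equivalence [AM] and for $\Sigma_n$-equivalence with $n$ large enough [FST].

Louveau and Rosendal [LR] proved that embeddability of graphs is a complete analytic quasi-order; see [FF] for an effective version. Completeness by itself does not control the degrees of bi-embeddable copies outside the range of the reduction. Rossegger [R2] later related b.e. spectra to elementary bi-embeddability spectra through the Turing jump. He reported that all attempts to separate the spectra of isomorphism, elementary bi-embeddability and bi-embeddability had been unsuccessful.

### New results

**Theorem A.** *For a set $P$ of Turing degrees, the following are equivalent.*

1. *$P$ is the b.e. spectrum of a nontrivial structure.*
2. *$P$ is the b.e. spectrum of a nontrivial graph.*
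3. *$P={\uparrow}[x]_E$ for some $\Sigma^1_1$ equivalence relation $E$ on $2^\omega$ and some $x\in2^\omega$.*
4. *$P={\uparrow}Q$ for a nonempty $Q\subseteq 2^\omega$ that is uniformly $\Sigma^1_1$ in its members. That is, there is a $\Sigma^1_1$ relation $S$ with $Q=\{y:S(x,y)\}$ for every $x\in Q$.*

This follows from the next theorem. Part (a) alone is the effective Louveau–Rosendal theorem. The main new assertion is (b), in which $C$ is an arbitrary graph.

**Theorem B.** *Let $\preccurlyeq$ be a $\Sigma^1_1$ quasi-order on $2^\omega$. There is a computable map $x\mapsto G_x$ from $2^\omega$ to nontrivial graphs with the following properties.*

- *(a) $x\preccurlyeq y$ if and only if $G_x\hookrightarrow G_y$.*
- *(b) If $G_x\hookrightarrow C\hookrightarrow G_y$, then some $z$ with $x\preccurlyeq z\preccurlyeq y$ is computable from every copy of $C$.*
- *(c) $\mathrm{Sp}_\cong(G_x)={\uparrow}\{x\}$.*

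In many cases the characterization reduces to a simple test.

**Theorem C.** *Let $P$ be a nonempty upward closed set of degrees.*

- *(a) If $P$ is a b.e. spectrum, then $P$ is $\Sigma^1_1(X)$ for every $X\in P$.*
- *(b) If $P$ is $\Sigma^1_1(Z)$ for some $Z$ that is hyperarithmetic in every member of $P$, then $P$ is a b.e. spectrum. In particular this holds if $P$ is $\Sigma^1_1$.*
- *(c) If $P$ is non-null or non-meagre, then $P$ is a b.e. spectrum if and only if it is $\Sigma^1_1$.*
- *(d) If $P$ is the union of the cones above pairwise incomparable degrees $\mathbf a_1,\dots,\mathbf a_r$, then $P$ is a b.e. spectrum if and only if all the $\mathbf a_i$ have the same hyperdegree.*

All three parts of [FRS, Theorem 5] are instances of (b). Further instances are:

- the PA degrees;
- the degrees computing a 1-random real;
- $\{\mathbf d:\mathbf d\not\le\mathbf a\}$, for every hyperarithmetic $\mathbf a$;
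- $\{\mathbf d:\mathbf d^{(\alpha)}\ge\mathbf c\}$, for every degree $\mathbf c$ and every computable ordinal $\alpha$, including limit ordinals (take $Z\in\mathbf c$).

Part (d) answers Question 4 positively. For example, any two incomparable arithmetical degrees work. The next theorem answers Questions 2 and 3.

**Theorem D.** *For each $\kappa\in\{1,2,3,\dots\}\cup\{\aleph_0,2^{\aleph_0}\}$ there is a graph that has a basis, and all of whose bases have size $\kappa$. There is also a graph with no basis.*

The last theorem answers both halves of Question 1 and gives the separations sought in [R2].

**Theorem E.**

- *(a) Every isomorphism spectrum is a b.e. spectrum. So is every upward closed spectrum under elementary equivalence, $\Sigma_n$-equivalence or elementary bi-embeddability.*
- *(b) Some b.e. spectrum is neither an isomorphism spectrum nor an elementary bi-embeddability spectrum.*
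- *(c) Some elementary bi-embeddability spectrum is not an isomorphism spectrum.*

## 2. Proof of Theorem B

The graph $G_x$ is built from trees of finite approximations to chains $x_0\preccurlyeq\dots\preccurlyeq x_n=x$. The use of chains of witnesses comes from the normal form theorem of [LR]. The new ingredient is a label on *pairs* of approximations, which reveals the coordinate just after their last disagreement. Lengthening the chain does not change this label. An induced subgraph cannot contain the vertices representing two approximations while omitting their label.

### 2.1. The construction

We write $\sigma\subset\tau$ for "is an initial segment of". Fix a computable set $T$ of triples $(\sigma,\tau,w)\in\bigcup_\ell 2^\ell\times2^\ell\times\omega^\ell$, closed under simultaneous restriction, such that
$$x\preccurlyeq y\iff\exists w\in\omega^\omega\ \forall\ell\ \ (x{\restriction}\ell,\,y{\restriction}\ell,\,w{\restriction}\ell)\in T.$$

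**The trees.** For $n\ge0$, let $K_n(x)$ be the tree whose nodes of level $\ell$ are the tuples
$$u=(\sigma_0,\dots,\sigma_n;\,w_0,\dots,w_{n-1}),\qquad \sigma_i\in2^\ell,\quad w_i\in\omega^\ell,$$
such that
$$\sigma_n=x{\restriction}\ell\qquad\text{and}\qquad(\sigma_i,\sigma_{i+1},w_i)\in T\ \text{ for all }i<n.$$
The tree order is coordinatewise extension. Write $|u|=\ell$ and $\sigma_i^u=\sigma_i$. The trees $K_n(x)$ are pairwise disjoint, each has a single root, and $K_0(x)$ is a single ray.

For $u,v\in K_n(x)$ with $|v|=|u|+2$, not necessarily comparable, put
$$j(u,v)=\min\{j\le n:\ \sigma_i^u\subset\sigma_i^v\text{ for all }i\text{ with }j\le i\le n\}.$$
This is defined because $\sigma_n^u$ and $\sigma_n^v$ are both initial segments of $x$.

**A coloured graph.** The graph $H_x$ has two kinds of vertices.

- Each *node* $u\in\bigcup_nK_n(x)$ is a vertex, with colour $|u|$.
- For each node $u$, each $j\le|u|$ and each $\tau\in2^{|u|}$, there is a vertex $p(u,j,\tau)$ with colour $(j,\tau)$. These finitely many vertices are the *ports of $u$*.

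The edges are exactly the following.

- **(E1)** Each node is adjacent to its children.
- **(E2)** Each node is adjacent to its ports.
- **(E3)** The port $p(u,j,\tau)$ is adjacent to each node $v$ in the same tree as $u$ for which $|v|=|u|+2$, $j=j(u,v)$ and $\tau=\sigma^u_j$.

We will use this consequence:

$(*)$ If a node $u$ has a neighbour of colour $(j,\tau)$ with $|\tau|=|u|$, then that neighbour is $p(u,j,\tau)$.

The graph $H_x$ is bipartite. Put each node of level $\ell$ on side $\ell\bmod 2$, and put its ports on the other side.

**Removing the colours.** Fix a computable injective numbering $c\mapsto\#c$ of the colours. Form $G_x$ from $H_x$ by attaching, to each vertex $a$ of colour $c$, a cycle of length $2\#c+3$ that passes through $a$ and otherwise consists of new vertices. The vertex set is infinite, and the vertices and edges are decidable uniformly in $x$. So we may present $G_x$ on $\omega$, uniformly computably in $x$.

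The new vertices have degree $2$, and the vertices of $H_x$ have degree at least $3$ in $G_x$. A cycle through a new vertex must be the attached cycle containing it. Since $H_x$ is bipartite, the attached cycles are therefore the only odd cycles in $G_x$.

Let $\chi_c(a)$ be the existential formula

> $a$ has at least three neighbours and lies on a cycle of length $2\#c+3$.

Then $G_x\models\chi_c(a)$ if and only if $a$ is a vertex of $H_x$ of colour $c$. In particular $G_x$ has infinitely many automorphism orbits, so it is nontrivial.

### 2.2. Embeddings

**Lemma 1.** *If $x\preccurlyeq y$, then $G_x\hookrightarrow G_y$.*

*Proof.* Let $w\in\omega^\omega$ witness $x\preccurlyeq y$. Send a node $u=(\sigma_0,\dots,\sigma_n;w_0,\dots,w_{n-1})\in K_n(x)$ of level $\ell$ to
$$u^+=(\sigma_0,\dots,\sigma_n,\,y{\restriction}\ell;\ w_0,\dots,w_{n-1},\,w{\restriction}\ell)\in K_{n+1}(y).$$
This map is injective and preserves levels. It preserves and reflects both the child relation and the relation of lying in the same tree.

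Suppose $u,v\in K_n(x)$ and $|v|=|u|+2$. The condition $\sigma_i^{u^+}\subset\sigma_i^{v^+}$ holds for $i=n$ and $i=n+1$, and the coordinates $i\le n$ are unchanged. Hence $j(u^+,v^+)=j(u,v)$, and $\sigma_j^{u^+}=\sigma_j^u$ for this value $j$.

So the map given by $u\mapsto u^+$ and $p(u,j,\tau)\mapsto p(u^+,j,\tau)$ preserves colours, edges and non-edges. It extends to the attached cycles. ∎

### 2.3. Decoding an intermediate graph

We prove (b). We may assume that $C$ is an induced subgraph of $G_y$. Let $f:G_x\to C$ be an embedding.

Call a vertex $a$ *visible* if $a\in C$ and $C\models\chi_c(a)$ for some $c$. Embeddings preserve existential formulas. Hence such a vertex lies in $H_y$ and has colour $c$ there. For the same reason, $f$ sends each vertex of $H_x$ to a visible vertex of the same colour.

**Step 1: a chain from $x$ to $y$.** Let $r_\ell$ be the node of $K_0(x)$ of level $\ell$, and put $b_\ell=f(r_\ell)$. Then $b_\ell$ is a visible node of level $\ell$ adjacent to $b_{\ell+1}$. Thus $(b_\ell)_{\ell\in\omega}$ is a branch of a single tree $K_n(y)$, whose root is $b_0$. Define
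$$x_i=\bigcup_\ell\sigma_i^{b_\ell}\qquad(i\le n).$$
The $w$-coordinates of the branch witness that
$$x_0\preccurlyeq x_1\preccurlyeq\dots\preccurlyeq x_n=y.$$

By $(*)$, we have $f(p(r_\ell,j,\tau))=p(b_\ell,j,\tau)$ for all $j\le\ell$ and $\tau\in2^\ell$. In particular, all ports of $b_\ell$ are visible.

In $G_x$ the port $p(r_\ell,0,x{\restriction}\ell)$ is adjacent to $r_{\ell+2}$. So $p(b_\ell,0,x{\restriction}\ell)$ is adjacent to $b_{\ell+2}$, and (E3) gives $\sigma_0^{b_\ell}=x{\restriction}\ell$. Therefore $x_0=x$.

It now suffices to find $k\le n$ such that every copy of $C$ computes $x_k$.

**Step 2: choosing the coordinate.** Let $D$ be the set of nodes $u\in K_n(y)$ such that $u$, all ancestors of $u$, and all ports of $u$ are visible. Every $b_\ell$ belongs to $D$.

Let $k\le n$ be least such that, for some $m$,
$$\sigma_i^u\subset x_i\quad\text{whenever }u\in D,\ |u|\ge m\text{ and }k\le i\le n.\tag{1}$$
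Such a $k$ exists, since (1) holds for $k=n$. Fix a corresponding $m$, with $m\ge n$.

Let $W$ be the set of strings $\tau$ with $|\tau|\ge m$ for which there are a node $u\in D$ of level $|\tau|$ and a visible node $v$ of level $|\tau|+2$ such that $p(u,k,\tau)$ is adjacent to $v$. This port exists because $k\le n\le m\le|\tau|$.

**Step 3: $W$ is an infinite set of initial segments of $x_k$.** If $u,v$ witness $\tau\in W$, then $\tau=\sigma_k^u$ by (E3). So $\tau\subset x_k$ by (1).

Now let $m'\ge m$. We choose $u\in D$ of some level $\ell\ge m'$. If $k=0$, take $u=b_{m'}$. If $k>0$, take $u$ with
$$\sigma^u_{k-1}\not\subset x_{k-1}.$$
Such a $u$ exists, since otherwise (1) would hold for $k-1$ and $m'$.

Put $v=b_{\ell+2}$, so that $\sigma_i^v=x_i{\restriction}(\ell+2)$ for all $i$. By (1) and the choice of $u$, we have $j(u,v)=k$. Hence $p(u,k,\sigma_k^u)$ is adjacent to $v$. So $W$ contains the string $\sigma_k^u$, whose length is at least $m'$.

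**Step 4: $W$ is c.e. in every copy of $C$.** Let $|\tau|=\ell\ge m$. We claim that $\tau\in W$ if and only if the following exist in $C$, with all formulas evaluated in $C$:

- a path $b_0=u_0,u_1,\dots,u_\ell$ with $\chi_t(u_t)$ for each $t\le\ell$;
- for each $j\le\ell$ and $\rho\in2^\ell$, a neighbour $q_{j,\rho}$ of $u_\ell$ satisfying $\chi_{(j,\rho)}$;
- a neighbour of $q_{k,\tau}$ satisfying $\chi_{\ell+2}$.

The first item says that $u_\ell$ is a level-$\ell$ node of $K_n(y)$ that is visible together with its ancestors. By $(*)$, the second says that all its ports are visible, and it forces $q_{k,\tau}=p(u_\ell,k,\tau)$. Because $C$ is an induced subgraph, the third then says that this port is adjacent in $G_y$ to a visible node of level $\ell+2$. This proves the claim.

The three items form a finite existential formula with parameter $b_0$, computable from $\tau$. So $W$ is c.e. in every copy of $C$. By Step 3, every copy of $C$ computes $z=x_k$. This proves (b).

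### 2.4. Parts (a) and (c)

Lemma 1 gives one direction of (a). The other follows from (b) with $C=G_y$.

For (c), run the argument of §2.3 with $y=x$, $C=G_x$ and $f$ the identity. Then $n=0$ and $z=x$, so every copy of $G_x$ computes $x$. Since $G_x\le_Tx$ and $G_x$ is nontrivial, Knight's theorem gives $\mathrm{Sp}_\cong(G_x)={\uparrow}\{x\}$. ∎

## 3. Proof of Theorem A

$(3)\Rightarrow(2)$. Apply Theorem B to the quasi-order $E$. If $C\approx G_x$, then $C$ computes a member of $[x]_E$ by (b). If $y\mathrel Ex$, then $G_y\approx G_x$ by (a), and $G_y$ has a copy of every degree computing $y$ by (c). Therefore
$$\mathrm{Sp}_\approx(G_x)={\uparrow}[x]_E.\tag{2}$$

$(2)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(4)$. Let $P=\mathrm{Sp}_\approx(\mathcal A)$ with $\mathcal A$ nontrivial. A substructure of a trivial structure is trivial, so every $\mathcal B\approx\mathcal A$ is nontrivial. By Knight's theorem, $P$ is upward closed.

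Let $S(x,y)$ say that $x$ and $y$ are atomic diagrams of bi-embeddable structures in the language of $\mathcal A$. This relation is $\Sigma^1_1$. Take $Q=\{\mathcal B:\mathcal B\approx\mathcal A\}$.

$(4)\Rightarrow(3)$. Call $x$ and $y$ *linked* if both $S(x,y)$ and $S(y,x)$ hold. Let $x\mathrel Ey$ if $x=y$ or a finite chain of links joins them. This is a $\Sigma^1_1$ equivalence relation. Any two members of $Q$ are linked, and anything linked to a member of $Q$ lies in $Q$. So $Q$ is an $E$-class. ∎

## 4. Proof of Theorem C

We use three standard facts and their relativizations.

- **Number uniformization** [Mo]. Every $\Pi^1_1$ relation between points and natural numbers contains a single-valued $\Pi^1_1$ relation with the same domain.
- **Measure and category** [Ke]. Suppose $R\subseteq2^\omega\times2^\omega$ is $\Sigma^1_1$, $[\sigma]$ is a cylinder, and $q$ is rational. Then "$\{X:R(X,Y)\}$ has measure $>q$" and "$\{X:R(X,Y)\}$ is comeagre in $[\sigma]$" are $\Sigma^1_1$ properties of $Y$.
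- **The Gandy–Harrington topology** [Ga]. The topology on $2^\omega$ with the $\Sigma^1_1$ sets as a base is a Baire space.

**(a)** Let $P=\mathrm{Sp}_\approx(\mathcal A)$ and $X\in P$. Choose $\mathcal B\approx\mathcal A$ with $\mathcal B\le_TX$. Then $Y\in P$ if and only if $Y$ computes a structure bi-embeddable with $\mathcal B$. This condition is $\Sigma^1_1(X)$.

**(b)** We verify condition (4) of Theorem A. Uniformizing a universal $\Pi^1_1$ relation gives a $\Pi^1_1$ relation $V(e,X,s,i)$, with $i\in\{0,1\}$, such that:

- for all $e,X,s$, at most one $i$ satisfies $V(e,X,s,i)$;
- every real hyperarithmetic in $X$ has graph $V(e,X,\cdot,\cdot)$ for some $e$.

Define
$$\mathrm{Def}(e,X,Y)\iff\forall s\ V(e,X,s,Y(s)),$$
$$\mathrm{Con}(e,X,Y)\iff\forall s\ \neg V(e,X,s,1-Y(s)).$$
The first relation is $\Pi^1_1$ and the second is $\Sigma^1_1$. If $\mathrm{Def}(e,X,Z)$ holds, then $Z$ is the unique $Y$ with $\mathrm{Con}(e,X,Y)$.

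Uniformize $\mathrm{Def}(e,X,Z)$ in the variable $e$ by a $\Pi^1_1(Z)$ relation $F(X,e)$. By hypothesis, each $X\in P$ has exactly one $e$ with $F(X,e)$. Hence
$$Q:=\{(e,X):X\in P\wedge F(X,e)\}=\{(e,X):X\in P\wedge\forall e'\ne e\ \neg F(X,e')\}$$
is $\Sigma^1_1(Z)$. Write $Q=\{q:R(Z,q)\}$ with $R$ in $\Sigma^1_1$, and set
$$S((e,X),q)\iff\exists Y\,[\mathrm{Con}(e,X,Y)\wedge R(Y,q)].$$
Then $S$ is $\Sigma^1_1$, and its section at each member of $Q$ is $Q$. Coding $(e,X)$ as the real $0^e1X$, we have ${\uparrow}Q=P$.

**(c)** One direction follows from (b). For the other, let $P=\mathrm{Sp}_\approx(\mathcal A)$. Then $P$ is the union of the analytic sets
$$M_e=\{X:\Phi_e^X\text{ is the diagram of a structure}\approx\mathcal A\}.$$

If $P$ is non-null, the Lebesgue density theorem gives $e$ and $\sigma$ such that $M_e$ has relative measure greater than $1/2$ in $[\sigma]$. Two sets of relative measure greater than $1/2$ intersect. Hence
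$$\mathcal B\approx\mathcal A\iff\{X\in[\sigma]:\Phi_e^X\approx\mathcal B\}\text{ has measure}>2^{-|\sigma|-1}.$$
So the bi-embeddability class of $\mathcal A$ is $\Sigma^1_1$, and therefore so is $P$.

If $P$ is non-meagre, some $M_e$ is comeagre in some $[\sigma]$. The same argument applies with "comeagre in $[\sigma]$" in place of the measure condition.

**(d)** Choose $A_i\in\mathbf a_i$. If all the $A_i$ have the same hyperdegree, then (b) applies with $Z=A_1$.

Conversely, suppose that $P$ is a b.e. spectrum. Fix $i$, and let $I=\{l:A_l\in\Delta^1_1(A_i)\}$. Suppose that some index $t$ is not in $I$. By (a), the set
$$N=\{Y\in P:\ A_l\not\le_TY\text{ for all }l\in I\}$$
is $\Sigma^1_1(A_i)$. It contains $A_t$, by incomparability. It is covered by the countably many sets $\{Y:\Phi_e^Y=A_l\}$ with $e\in\omega$ and $l\notin I$.

Work in the Gandy–Harrington topology relative to $A_i$. Since this is a Baire space, one of the covering sets is dense in some nonempty $\Sigma^1_1(A_i)$ set $N'$. For the corresponding $e$ and $l$,
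$$A_l(s)=b\iff\exists Y\in N'\ \ \Phi_e^Y(s){\downarrow}=b.$$
The forward implication holds because $N'$ meets the dense set. The reverse holds because $\{Y\in N':\Phi_e^Y(s){\downarrow}=b\}$ is open, and so meets the dense set whenever it is nonempty.

Thus $A_l\in\Delta^1_1(A_i)$, contradicting $l\notin I$. So every $A_t$ is hyperarithmetic in every $A_i$. ∎

## 5. Proof of Theorem D

**Proposition 2.** *Let $P$ be an upward closed b.e. spectrum, and let $\operatorname{Min}P$ be its set of minimal elements. There is a graph $G$ with $\mathrm{Sp}_\approx(G)=P$ that has a basis if and only if every degree in $P$ bounds a member of $\operatorname{Min}P$. Every basis for $G$ has size $|\operatorname{Min}P|$.*

*Proof.* By Theorem A, write $P={\uparrow}[x]_E$. Let $G=G_x$, as in equation (2).

Suppose that every degree in $P$ bounds a minimal one. Each $\mathbf d\in\operatorname{Min}P$ computes some $y_{\mathbf d}\mathrel Ex$, and $\deg(y_{\mathbf d})=\mathbf d$ by minimality. By Theorem B(a) and (c), the graphs $G_{y_{\mathbf d}}$ form a basis.

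Conversely, let $\mathfrak B$ be a basis and let $C\in\mathfrak B$. By Theorem B(b), there is $z\mathrel Ex$ with $\mathrm{Sp}_\cong(C)\subseteq{\uparrow}\{z\}$. Some $C'\in\mathfrak B$ has $\deg(z)$ in its isomorphism spectrum, which is upward closed. So
$$\mathrm{Sp}_\cong(C)\subseteq{\uparrow}\{z\}\subseteq\mathrm{Sp}_\cong(C').$$
Incomparability forces $C=C'$, so $\mathrm{Sp}_\cong(C)$ is a cone.

The least elements of these cones, one for each member of $\mathfrak B$, are pairwise incomparable and have upward closure $P$. They are therefore exactly the minimal elements of $P$, and every degree in $P$ bounds one of them. ∎

By Theorem C(b), Proposition 2 applies to ${\uparrow}Q$ for every nonempty arithmetical $Q\subseteq2^\omega$.

- For $1\le\kappa\le\aleph_0$, let $Q$ consist of the first $\kappa$ columns of a $\Delta^0_2$ 1-generic real. These columns are pairwise Turing incomparable.
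- For $\kappa=2^{\aleph_0}$, let $Q$ be the set of reals of minimal nonzero degree. This set is arithmetical, and there are continuum many minimal degrees.
- For a graph with no basis, let $Q$ be the set of 1-generic reals. The even half of a 1-generic real is 1-generic and has strictly smaller degree. So ${\uparrow}Q$ has no minimal element.

This proves Theorem D. ∎

## 6. Proof of Theorem E

**(a)** Each of the four relations is $\Sigma^1_1$ on atomic diagrams. So each of their upward closed spectra satisfies condition (4) of Theorem A, with $S$ the relation and $Q$ the equivalence class. An isomorphism spectrum that is not upward closed belongs to a trivial structure, and it is also the b.e. spectrum of that structure.

**(b)** Let $X_0,X_1$ be Turing incomparable arithmetical reals. By Theorem C(d), ${\uparrow}\{X_0,X_1\}$ is a b.e. spectrum. The following standard forcing argument (cf. [Kn]) shows that no union of two incomparable cones is a spectrum of either of the other two kinds.

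Suppose that every copy of $\mathcal A$ computes $X_0$ or $X_1$. Apply the Baire category theorem to the space of bijections $g:\omega\to\mathcal A$. We obtain $i$, $e$ and an injective tuple $\bar a$ such that the set of $g$ with $\Phi_e^{g^{-1}(\mathcal A)}=X_i$ is dense among the bijections extending $\bar a$.

Then $X_i(s)=b$ if and only if some injective tuple extending $\bar a$ has a finite part of its atomic diagram on which $\Phi_e(s)$ converges to $b$. So $X_i$ is computable from any enumeration of the existential type of $\bar a$. Every structure into which $\mathcal A$ embeds elementarily realizes this type, and so computes $X_i$. Hence both the isomorphism spectrum and the elementary bi-embeddability spectrum of $\mathcal A$ omit $\deg(X_{1-i})$.

**(c)** We use two published results.

- For every nontrivial graph $G$, the set $\{\mathbf d:\mathbf d'\in\mathrm{Sp}_\approx(G)\}$ is the elementary bi-embeddability spectrum of a graph [R2, Theorem 3].
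- If $P$ is an upward closed isomorphism spectrum, then so is $\{\mathbf d':\mathbf d\in P\}$ [SS].

Choose incomparable arithmetical degrees $\mathbf a,\mathbf b\ge\mathbf 0'$. By Theorems A and C(d), the union of their cones is the b.e. spectrum of a nontrivial graph. So
$$P=\{\mathbf d:\mathbf d'\ge\mathbf a\ \text{ or }\ \mathbf d'\ge\mathbf b\}$$
is an elementary bi-embeddability spectrum.

By Friedberg's jump inversion theorem, $\{\mathbf d':\mathbf d\in P\}$ is the union of the cones above $\mathbf a$ and $\mathbf b$. By the proof of (b), this union is not an isomorphism spectrum. Hence $P$ is not one either. ∎
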